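# Infinitely many non minimal Yang-Mills connections via large cyclic symmetry groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gritsch found a non minimal Yang-Mills connection on the two spinor bundles over certain 4-manifolds $M_{2g}$, $g\ne1$, for generic $SU(2)$-invariant metrics. We prove that for every $g$, and every metric invariant under a circle in $SU(2)$, every $SU(2)$-bundle over $M_{2g}$ carries a sequence of Yang-Mills connections with holonomy $SU(2)$ and unbounded energy. The proof uses the Yang-Mills flow on bundles with a cyclic symmetry of large order. We also determine exactly which metrics admit an $SU(2)$-invariant non minimal solution on the spinor bundles.

## 1 Introduction

Let $\Sigma$ be a closed oriented surface of genus $2g$, and let $\sigma_1$ be the reflection of $\Sigma$ in a circle which cuts it into two halves of genus $g$. The involution $\sigma(x,p)=(\sigma_1x,-p)$ of $\Sigma\times S^2$ is free and preserves the orientation. We study the Yang-Mills functional $\mathcal{YM}$ over
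$$M_{2g}=(\Sigma\times S^2)/\sigma ,$$
normalized so that an instanton of charge one has energy one. The group $SU(2)$ acts on $M_{2g}$ by rotating $S^2$. Our main result, proved in section 3.4, is

**Theorem 3.4.1.** *Let $g\ge0$ and give $M_{2g}$ any smooth metric invariant under the circle $U(1)\subset SU(2)$. Let $\eta$ be any $SU(2)$-bundle over $M_{2g}$ and put $c=c_2(\eta)$. There are constants $C$ and $m_0$ such that, for every integer $m\ge m_0$ with $m+c$ odd, $\eta$ carries a smooth Yang-Mills connection $A_m$ with the following properties.*

*(i) $C^{-1}m\le\mathcal{YM}(A_m)\le m+C\log m$.*

*(ii) $A_m$ is neither self dual nor anti self dual, and its holonomy group is $SU(2)$.*

*(iii) If the metric is $SU(2)$-invariant, then $\mathcal{YM}(A_m)\ge\frac{2m}{\pi}\cos\frac{\pi c}{2m}$, and the $A_m$ are pairwise inequivalent under gauge transformations and the circle action.*

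The manifolds $M_{2g}$ were introduced by Gritsch. Theorem 3.4.10 of [Gr] gives $2g+1$ invariant critical points on each of the spinor bundles $\Delta^\pm$, and shows that one of them is non minimal if $g\neq1$ and the $SU(2)$-invariant metric is generic. Theorem 3.4.1 replaces this one solution by infinitely many critical values. It also removes the genericity hypothesis and the restrictions on $g$ and on the bundle, and it needs only a circle of isometries.

Non minimal solutions over $S^4$ were found by Sibner, Sibner and Uhlenbeck [SSU], Sadun and Segert [SS], and Bor [Bo]. Parker [Pa2] found others for special metrics on $S^4$ and $S^1\times S^3$. The closest precedent for our theorem is the work of Wang [Wan], who obtained infinitely many irreducible solutions for the standard metrics on $S^2\times S^2$ and $S^1\times S^3$ by grafting many instantons and anti-instantons in symmetric position. Over $\Sigma\times S^2$, the $SU(2)$-invariant equations reduce to the Ginzburg-Landau equations on $\Sigma$. For these, Nagy and Oliveira [NO] obtain any prescribed finite number of irreducible non minimal solutions, when the degree is at least the genus and the coupling constant is large and generic.

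The argument in [Gr] uses Parker's Morse theory [Pa1] for $SU(2)$-invariant connections. The next theorem shows how far such connections can go. An $SU(2)$-invariant metric on $M_{2g}$ lifts to a metric conformal to $ds_\Sigma^2+ds^2_{S^2}$, where $S^2$ is the unit sphere. Let $V$ be the area of $ds^2_\Sigma$.

**Theorem 4.1.** *Let $g\ge0$ and fix an $SU(2)$-invariant metric on $M_{2g}$.*

*(i) Each of $\Delta^\pm$ carries an $SU(2)$-invariant non minimal Yang-Mills connection if and only if $V\ne4\pi|2g-1|$.*

*(ii) The energies of the $SU(2)$-invariant Yang-Mills connections on $\Delta^\pm$ are bounded.*

To prove theorem 3.4.1 we therefore impose only a cyclic group of rotations, of order $2m$. The Palais-Smale condition is then lost, but we show that a change of topological type by bubbling requires a total energy of about $4m/\pi$ or more. We construct an equivariant bundle with an invariant connection of energy $m+O(\log m)$, on which every invariant connection has energy at least $m/C$. Since $4/\pi>1$, the Yang-Mills flow produces a solution of the same topological type.

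Several ingredients are borrowed. Our energy estimate is Bogomolny's argument [Bg], with a holonomy in the role of the Higgs field. The topological invariants and the computation in section 2.3 are of the kind used by Atiyah [At] and by Kronheimer and Mrowka [KM]. The initial connection consists of a Prasad-Sommerfield monopole [PS] and a twisted monopole of the opposite duality. Twisted monopoles are known from the theory of periodic instantons [KB], [LL], and this pair is Ünsal's "magnetic bion" [Ün], [AP].

Section 2 treats bundles with a cyclic symmetry. Section 3 contains the compactness argument, the initial connection and the proof of theorem 3.4.1. Theorem 4.1 is proved in section 4.

## 2 Bundles with a cyclic symmetry

### 2.1 Notation and terminology

All metrics and connections are smooth. We identify $SU(2)$ with the unit quaternions, and regard an $SU(2)$-bundle $E$ both as a Hermitian bundle of rank two and as a quaternionic line bundle. The $\mathbb H$-linear endomorphisms of a fibre carry the quaternion norm, which is also their operator norm. On $\operatorname{ad}E$ this gives $\langle\xi,\xi'\rangle=-\frac12\operatorname{tr}\xi\xi'$. On a split bundle $L\oplus L^{-1}$ we write $P=\operatorname{diag}(i,-i)$.

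Over a closed connected oriented 4-manifold we have
$$\mathcal{YM}(A)=\frac1{4\pi^2}\int|F_A|^2,\qquad c_2(E)=-\frac1{4\pi^2}\int\langle F_A\wedge F_A\rangle .\tag{2.1.1}$$
The energy is conformally invariant, and the integer $c_2(E)$ classifies $E$. Moreover
$$\mathcal{YM}(A)\ge|c_2(E)|,\tag{2.1.2}$$
with equality exactly when $A$ is self dual or anti self dual. A Yang-Mills connection is *non minimal* if the inequality is strict.

Write $M=M_{2g}$ and $X=\Sigma\times S^2$. Let $z\in[-1,1]$ and $\theta$ be height and longitude on $S^2$. Then
$$\sigma(x,z,\theta)=(\sigma_1x,-z,\theta+\pi),$$
and the circle acts through the rotations $R_t:\theta\mapsto\theta+t$. Its fixed set in $M$ is the surface $S=\{z=\pm1\}/\sigma\cong\Sigma$. Every other point of $M$ has stabilizer contained in $\{R_0,R_\pi\}$.

We also use $S^4=(\mathbb R^2\times\mathbb C)\cup\{\infty\}$, where $\theta$ is the argument in $\mathbb C$ and the fixed surface $S$ of the rotations $R_t$ is a 2-sphere. Let $W$ denote either $M$ or $S^4$. In both cases $d\theta$ is a closed invariant 1-form on $W\setminus S$.

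We call a circle-invariant metric *polar* if $\partial_\theta$ is orthogonal to $\ker d\theta$. The round metric on $S^4$ is polar. So is every $SU(2)$-invariant metric on $M$. Indeed, the isotropy circles on $X$ fix $T\Sigma$ and rotate $TS^2$, which forces the lifted metric to have the form $f(x)^2(ds^2_\Sigma+ds^2_{S^2})$.

**Definition 2.1.3.** Let $k$ be even, let $w$ be odd with $0<w<k$, and put $r=R_{2\pi/k}$. A *$(k,w)$-bundle* over $W$ is an $SU(2)$-bundle $E$ with an automorphism $\tilde r$ covering $r$, such that $\tilde r^k=-1$ and $\tilde r$ has eigenvalues $e^{\pm i\pi w/k}$ over $S$. Its *monopole number* $l(E)$ is the degree of the $e^{i\pi w/k}$-eigenbundle $L\to S$. A connection on $E$ is *invariant* if $\tilde r$ preserves it.

### 2.2 A lower bound for the energy

**Proposition 2.2.1.** *Give $W$ a polar metric. Let $A$ be a connection on $E\to W$ which is preserved by a lift $\tilde r$ of $R_{2\pi/k}$. Suppose that $E|_S=L\oplus L^{-1}$ and $\tilde r|_S=e^{\alpha P}$ with $\alpha$ constant. Then*
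$$\mathcal{YM}(A)\ge\frac k\pi\,|\sin\alpha|\,|\deg L| .$$

*Proof.* We may assume $\sin\alpha\neq0$. Put $T=2\pi/k$ and $F=F_A$. Let $\Pi_p$ be parallel transport along the path $R_tp$, $0\le t\le T$, and define
$$U(p)=\Pi_p^{-1}\circ\tilde r_p\in SU(E_p),\qquad \xi=\tfrac12(U-U^*).$$
Then $\xi$ is a smooth section of $\operatorname{ad}E$ over all of $W$, and $\xi=(\sin\alpha)P$ on $S$.

We first estimate $\nabla\xi$. Let $e(s)$ be a parallel unit section along a curve $p(s)$ with initial velocity $v$. Let $\psi(s,t)$ be the section along $R_tp(s)$ which is parallel in $t$ and satisfies $\psi(s,T)=\tilde re(s)$. Then $\psi(s,0)=Ue(s)$. Since $\tilde r$ preserves $A$, we have $\nabla_s\psi(s,T)=0$. Integrating $\nabla_t\nabla_s\psi=F(\partial_t,\partial_s)\psi$ gives
$$|\nabla_v\xi|\le|\nabla_vU|\le\int_0^T|F(\partial_\theta,dR_t\,v)|\,dt .\tag{2.2.2}$$

On $W\setminus S$ rescale the metric conformally so that $|\partial_\theta|=1$. Write $F=F'+d\theta\wedge F''$, where $F''=\iota_{\partial_\theta}F$. Since the metric is polar, $|d\theta|=1$ and $|F|^2=|F'|^2+|F''|^2$. The $R_t$ are isometries, so (2.2.2) and Minkowski's inequality give $\|\nabla\xi\|_{L^2}\le T\|F''\|_{L^2}$.

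Consider the smooth real 2-form $\beta=\langle F,\xi\rangle$ on $W$. By the Bianchi identity, $d\beta\wedge d\theta=\langle F'\wedge d_A\xi\rangle\wedge d\theta$. Hence
$$\Big|\int_{W\setminus S}d\beta\wedge d\theta\Big|\le T\|F'\|_{L^2}\|F''\|_{L^2}\le\frac T2\|F\|^2_{L^2}=\frac{4\pi^3}{k}\,\mathcal{YM}(A).$$
Apply Stokes' theorem outside a shrinking tubular neighbourhood of $S$. It shows that the left side equals $2\pi|\int_S\beta|$. Over $S$ the automorphism $\tilde r$ is parallel, so $A|_S$ respects the splitting $L\oplus L^{-1}$. Therefore $|\int_S\beta|=2\pi|\sin\alpha||\deg L|$, and the proposition follows. ∎

### 2.3 A congruence over the 4-sphere

**Proposition 2.3.1.** *Every $(k,w)$-bundle $E$ over $S^4$ satisfies $c_2(E)\equiv\pm w\,l(E)\pmod k$.*

*Proof.* Decompose $S^4$ equivariantly as $(S^2\times D^2)\cup(D^3\times S^1)$, with $S=S^2\times\{0\}$. Radial parallel transport for an invariant connection identifies $E$, near $S^2\times D^2$, with the pull back of $L\oplus L^{-1}$. In this identification $\tilde r$ acts on the fibres by $e^{\pi wP/k}$.

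Choose a split connection $A_S$ on $L\oplus L^{-1}$. Choose a radial function $\varphi$ on $D^2$ which is $0$ near the centre and $-w/2$ near the boundary. The connection $A_S+\varphi P\,d\theta$ is invariant. By patching and averaging, extend it to an invariant connection over $S^4$.

Over $S^2\times D^2$ the curvature is $(f+d\varphi\wedge d\theta)P$, where $f$ is a 2-form on $S^2$ with integral $-2\pi l(E)$. This region therefore contributes $\pm w\,l(E)$ to the integral (2.1.1) for $c_2(E)$.

The contribution of $D^3\times S^1$ is $k$ times that of $D^3\times[0,2\pi/k]$. Glue the two ends of this piece by $\tilde r$. We obtain an $SU(2)$-bundle with connection over $D^3\times(\mathbb R/\frac{2\pi}k\mathbb Z)$. Near the boundary, parallel transport from $\theta=0$ to $\theta=2\pi/k$ is $e^{\pi wP/k}$, which agrees with $\tilde r$. Thus near the boundary the glued bundle and connection are pulled back from $S^2$.

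Extend $A_S$ over a second 3-ball, and attach the product of that ball with the circle, carrying the pulled back connection. This adds nothing to the integral and produces a bundle over the closed manifold $S^3\times S^1$. Hence the contribution of $D^3\times[0,2\pi/k]$ is an integer. ∎

## 3 Non minimal critical points of the Yang-Mills functional

Throughout this section $M$ carries a fixed circle-invariant metric, which need not be polar. We fix an integer $c$. For $m>|c|$ with $m+c$ odd we put
$$k=2m,\qquad w=m+c,\qquad\text{so that}\qquad \frac k\pi\sin\frac{\pi w}k=\frac{2m}\pi\cos\frac{\pi c}{2m}.$$

### 3.1 Analytical background

We use the following facts about the Yang-Mills flow $\partial_tA=-d_A^*F_A$.

**Theorem 3.1.1.** [Waldron, Uhlenbeck] *Let $E$ be an $SU(2)$-bundle over a closed Riemannian 4-manifold $M$.*

*(i) A smooth solution of the flow on $[0,T)$, $T<\infty$, converges smoothly as $t\to T$.*

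*(ii) Let $A(t)$ be a smooth solution on $[0,\infty)$. There are times $t_j\to\infty$, a finite set $Z$, a smooth Yang-Mills connection $A_\infty$ on an $SU(2)$-bundle $E_\infty\to M$, and isomorphisms $u_j:E_\infty\to E$ over open sets exhausting $M\setminus Z$, such that $u_j^*A(t_j)\to A_\infty$ in $C^\infty_{\rm loc}(M\setminus Z)$.*

Part (i) is [Wal1, Theorem 1.1]. Part (ii) is [Wal2, Theorem 1.1 and Corollary 1.4] in dimension four, combined with the removal of point singularities [Uh].

A short time solution with initial value $A_0$ is obtained by solving the parabolic equation
$$\partial_tA=-d_A^*F_A-d_Ad_A^*(A-A_0)$$
and then an ordinary differential equation for a gauge transformation [DK, section 6.3.1]. Both problems have unique solutions. So if $A_0$ is an invariant connection on a $(k,w)$-bundle, the resulting flow is invariant. By (i) the construction can be restarted at any finite time. Thus $A_0$ is the initial value of an invariant solution on $[0,\infty)$, along which the energy does not increase.

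### 3.2 The topological type of the limit

**Proposition 3.2.1.** *Let $E$ be a $(k,w)$-bundle over $M$ with $c_2(E)=c$. Suppose that $E$ carries an invariant connection $A_0$ with*
$$\mathcal{YM}(A_0)<\Lambda:=\min\Big\{2m-3|c|,\ \frac{4m}\pi\cos\frac{\pi c}{2m}\Big\}.$$
*Then there is a $(k,w)$-bundle $E_\infty$ with $c_2(E_\infty)=c$ and $l(E_\infty)=l(E)$ which carries an invariant Yang-Mills connection $A_\infty$ with $\mathcal{YM}(A_\infty)\le\mathcal{YM}(A_0)$.*

*Proof.* Apply theorem 3.1.1(ii) to the invariant flow starting at $A_0$. Enlarge $Z$ so that $r(Z)=Z$. The energy inequality follows from Fatou's lemma.

*Step 1: the limit is equivariant.* The lift $\tilde r_j=u_j^{-1}\tilde ru_j$ of $r$ preserves $u_j^*A(t_j)$. If $a_j$ denotes the local connection form, this says
$$d\tilde r_j=\tilde r_ja_j-(r^*a_j)\tilde r_j .$$
Since $SU(2)$ is compact, a subsequence of the $\tilde r_j$ converges in $C^\infty_{\rm loc}(M\setminus Z)$. The limit $\tilde r_\infty$ preserves $A_\infty$. The same equation for $A_\infty$ shows that $\tilde r_\infty$ is Lipschitz near $Z$, and then that it extends smoothly over $Z$. The relation $\tilde r_j^k=-1$ and the value of the trace over $S$ pass to the limit. So $E_\infty$ is a $(k,w)$-bundle and $A_\infty$ is invariant.

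The $\mathbb H$-linear endomorphisms
$$v_j=\frac1k\sum_{i=0}^{k-1}\tilde r_j^{\,i}\,\tilde r_\infty^{-i}$$
tend to the identity in $C^\infty_{\rm loc}(M\setminus Z)$ and satisfy $\tilde r_jv_j=v_j\tilde r_\infty$. Replacing $u_j$ by $u_jv_j/|v_j|$ on a smaller exhaustion, we may assume that $\tilde ru_j=u_j\tilde r_\infty$.

*Step 2: cutting off the bubbles.* Let $\rho$ be small. About each $p\in Z$ use normal coordinates $x\in T_pM$ and the radial gauge for $A_\infty$. In this gauge $A_\infty=d+a$, with $|a|\le C|x|$ and $|da|\le C$. For large $j$, the map $u_j$ trivializes $E$ over $\rho/2\le|x|\le3\rho$. There $A(t_j)=d+a_j$, with $a_j\to a$ smoothly.

Let $\chi$ be a radial function which is $1$ for $|x|\le\rho$ and $0$ for $|x|\ge2\rho$, with $|d\chi|\le C/\rho$. Define a bundle with connection $(E_p,A_p)$ over $S^4=T_pM\cup\{\infty\}$ as follows. On $|x|\le\rho$ it is $(E,A(t_j))$, and on $|x|\ge\rho$ it is the trivial bundle with connection $d+\chi a_j$. Once $j$ is large, the curvature of $A_p$ on $\rho\le|x|\le2\rho$ has a bound independent of $\rho$. Hence, as $j\to\infty$,
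$$\mathcal{YM}(A_\infty)+\sum_{p\in Z}\mathcal{YM}(A_p)\le(1+C\rho^2)\,\mathcal{YM}(A_0)+C\rho^4+o(1).$$
Fix $\rho$ small and then $j$ large, so that
$$\mathcal{YM}(A_\infty)+\sum_{p\in Z}\mathcal{YM}(A_p)<\Lambda .\tag{3.2.2}$$

Normal coordinates and radial gauges are compatible with $r$ and $\tilde r_\infty$. By step 1 it follows that $E_{r(p)}\cong E_p$. If $p\in S$, then $r$ acts on $T_pM$ as the standard rotation and $\tilde r_\infty$ is constant in the radial gauge. In that case $E_p$ is a $(k,w)$-bundle over $S^4$ and $A_p$ is invariant.

The bundle $E$ is the connected sum of $E_\infty$ and the $E_p$, and the same holds for the eigenbundles over the fixed surfaces. Therefore
$$c=c_2(E_\infty)+\sum_{p\in Z}c_2(E_p),\qquad l(E)=l(E_\infty)+\sum_{p\in Z\cap S}l(E_p).\tag{3.2.3}$$

*Step 3: the bubbles carry no topology.* Let $\mathcal O\subset Z$ be an orbit of $r$, and put $q=\sum_{p\in\mathcal O}c_2(E_p)$. Apply (2.1.2) to every term of (3.2.2). With (3.2.3) this gives $|q|+|c-q|<2m-3|c|$, so
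$$|q|<m-|c| .\tag{3.2.4}$$

If $\mathcal O$ is disjoint from $S$, it has $m$ or $2m$ points. Then $m$ divides $q$, and so $q=0$.

Otherwise $\mathcal O=\{p\}$ with $p\in S$. Proposition 2.2.1 on the round $S^4$ and (3.2.2) give
$$\frac{2m}\pi\cos\frac{\pi c}{2m}\;|l(E_p)|\le\mathcal{YM}(A_p)<\frac{4m}\pi\cos\frac{\pi c}{2m},$$
so $|l(E_p)|\le1$. If $|l(E_p)|=1$, then proposition 2.3.1 gives $q\equiv\pm(m+c)\pmod{2m}$, which contradicts (3.2.4). Hence $l(E_p)=0$. The same proposition now gives $q\equiv0\pmod{2m}$, so $q=0$.

Both sums in (3.2.3) therefore vanish. ∎

### 3.3 Construction of the initial connection

**Proposition 3.3.1.** *For large $m$ with $m+c$ odd there is a $(k,w)$-bundle $E$ over $M$ with $c_2(E)=c$ and $l(E)=\pm1$ which carries an invariant connection of energy at most $m+C\log m$. The sign and the constant $C$ are independent of $m$.*

We work on $X$, equivariantly with respect to $\sigma$. Let $Y=\Sigma\times(-1,1)$, oriented so that $Y\times S^1=X\setminus\{z=\pm1\}$ has the orientation of $X$. Then $\sigma(y,\theta)=(\tau y,\theta+\pi)$, where $\tau(x,z)=(\sigma_1x,-z)$. The involution $\tau$ preserves the orientation of $Y$ and fixes a circle $\Gamma$. The two monopoles will be centred on $\Gamma$.

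**Lemma 3.3.2.** *There are distinct points $y_1,y_2\in\Gamma$ and a Hermitian line bundle $N$ over $Y\setminus\{y_1,y_2\}$, of degree $1$ on small spheres about both points, such that $\tau$ lifts to an involution $\tilde\tau$ of $N$. The degree of $N$ on $\Sigma\times\{z\}$, $z>0$, is $\pm1$.*

*Proof.* Choose a chart $\{|x|<4\}\subset\mathbb R^3$ about a point of $\Gamma$ in which $\tau(x_1,x_2,x_3)=(x_1,-x_2,-x_3)$. Let $\chi$ be a radial function which is $1$ for $|x|\le2$ and $0$ for $|x|\ge3$. The vector field
$$(|x|^2-1,\ \chi x_2,\ \chi x_3)$$
vanishes only at the two points $(\pm1,0,0)$, where it has opposite indices $\pm1$. Its direction extends by a constant to a map from the complement of these points in $Y$ to $S^2$. This map intertwines $\tau$ with a half turn of $S^2$, and a half turn lifts to an involution of the Hopf bundle. Pulling back, we get a line bundle $N_1$ with an involution covering $\tau$. Label the two points so that $N_1$ has degree $1$ about $y_1$ and $-1$ about $y_2$.

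Let $N_2\to Y\setminus\{y_2\}$ be a line bundle whose first Chern class is Poincaré dual to a ray from $y_2$ to the end $z=1$. Orient the ray so that $N_2$ has degree $1$ about $y_2$. Exchanging the factors of $N_2\otimes\tau^*N_2$ is an involution covering $\tau$. We take $N=N_1\otimes N_2\otimes\tau^*N_2$.

Let $d_\pm$ be the degrees of $N$ on $\Sigma\times\{\pm z\}$. By Stokes' theorem, $d_+-d_-=\pm2$. Since $\tau^*N\cong N$ and $\sigma_1$ reverses the orientation, $d_-=-d_+$. ∎

*Coordinates.* On $Y\times S^1$ the metric is conformal to $ds_Y^2+(d\theta+\varpi)^2$, where the metric $ds^2_Y$ and the 1-form $\varpi$ on $Y$ are $\tau$-invariant. Choose a compactly supported $\tau$-invariant function $f$ on $Y$ with $df=\varpi$ at $y_1$ and $y_2$. For the rest of section 3.3 replace $\theta$ by $\theta+f$. The formulas for $R_t$ and $\sigma$ are unchanged, and now $\varpi$ vanishes at both points.

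Choose oriented normal coordinates $y\in\operatorname{Im}\mathbb H$ on small disjoint balls $D_i=\{|y|<3\delta\}$ about $y_i$, such that $\tau y=\mathbf i\,y\,\mathbf i^{-1}$. Up to a conformal factor, the metric on $D_i\times S^1$ is
$$|dy|^2+d\theta^2+O(|y|).\tag{3.3.3}$$

*The monopole.* On $\operatorname{Im}\mathbb H$ put $s=|y|$ and $n=y/s$, and let $\omega$ be the pull back by $n$ of the area form of $S^2$. On the trivial bundle with fibre $\mathbb H$ consider the connection form and Higgs field
$$a=-\tfrac12(1-\kappa(s))\,n\,dn,\qquad\Phi=h(s)\,n,$$
acting by left multiplication. Using $n\,dn=-dn\,n$ and $dn\wedge dn=2n\,\omega$, one finds
$$F_a=\tfrac12\kappa'\,ds\wedge n\,dn-\tfrac12(1-\kappa^2)\,n\,\omega,\qquad d_a\Phi=h'\,n\,ds+h\kappa\,dn .\tag{3.3.4}$$
For $\mu>0$ the Prasad-Sommerfield solution [PS] is
$$\kappa=\frac{2\mu s}{\sinh2\mu s},\qquad h=\coth2\mu s-\frac1{2\mu s}.$$
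It is smooth at the origin and satisfies $\kappa'=-2\mu\kappa h$ and $\mu h'=(1-\kappa^2)/(2s^2)$. Hence
$$e_\mu:=|F_a|^2+\mu^2|d_a\Phi|^2=\frac{\kappa'^2}{2s^2}+\frac{(1-\kappa^2)^2}{4s^4}+\mu^2h'^2+\frac{2\mu^2\kappa^2h^2}{s^2}=\frac\mu{s^2}\big((1-\kappa^2)h\big)',$$
whose integral over $\mathbb R^3$ is $4\pi\mu$.

Now multiply $\kappa$ and $1-h$ by a fixed cutoff function which is $1$ for $s\le\delta$ and $0$ for $s\ge2\delta$, and keep the notation $(a,\Phi)$ and $e_\mu$. On $[\delta,2\delta]$, the functions $\kappa$ and $\kappa'$ are exponentially small in $\mu$, while $1-h$ and $h'$ are $O(1/\mu)$. So for $\mu\geq1$,
$$e_\mu\le C\mu^4(1+\mu s)^{-4},\qquad\int_{s<3\delta}e_\mu\le4\pi\mu+C .\tag{3.3.5}$$

For $s\ge2\delta$ we have $a=-\frac12n\,dn$, and $\Phi=n$ is parallel. The $i$-eigenbundle of $n$ is then the Dirac monopole, which has curvature $-\frac i2\omega$ and degree $1$. Finally, the lift
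$$\hat\tau(y,v)=(\mathbf i\,y\,\mathbf i^{-1},\ \mathbf i\,v)$$
of $\tau$ preserves $a$ and $\Phi$, and $\hat\tau^2=-1$.

*Proof of proposition 3.3.1.* Fix a $\tilde\tau$-invariant connection $b$ on $N$, independent of $m$, with two properties:

* near $z=\pm1$, the pair $(N,b)$ is pulled back from $\Sigma$;
* on $D_i\setminus\{y_i\}$, the pair $(N,b)$ is isomorphic to the Dirac monopole.

For the first property, make a choice near $z=1$ and transport it by $\tilde\tau$. For the second, take a connection of curvature $-\frac i2\omega$ on a slightly larger punctured ball and average it under $\tilde\tau$. The curvature is unchanged, and it determines the connection up to isomorphism because the punctured ball is simply connected. An invariant partition of unity completes the choice of $b$.

*The outer region.* Remove from $X$ the two cores $\{|y|\le2\delta\}\times S^1$. Over the rest, take the pull back of $N\oplus N^{-1}$ with the connection induced by $b$, and define
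$$\tilde r(y,\theta,v)=(y,\ \theta+2\pi/k,\ e^{\pi wP/k}v),\qquad\tilde\sigma(y,\theta,v)=(\tau y,\ \theta+\pi,\ \tilde\tau v).$$
The bundle, the connection and both maps extend smoothly over $z=\pm1$. The two maps commute and preserve the connection, and $\tilde r^k=-1$, $\tilde\sigma^2=1$.

*The cores.* Put
$$\nu_1=\frac w2,\qquad\nu_2=\frac{w-k}2 .$$
Both numbers lie in $\frac12+\mathbb Z$. Over $D_i\times S^1$ take the quotient of $D_i\times\mathbb R\times\mathbb H$ by $(y,\theta+2\pi,v)\sim(y,\theta,-v)$, with the connection
$$d+a+\nu_i\Phi\,d\theta,\qquad\mu=|\nu_i| .$$
On the shell $2\delta<|y|<3\delta$, identify the trivial bundle with $N\oplus N^{-1}$ so that $a$ corresponds to $b$ and $\Phi$ to $P$. Glue the core to the outer region by $v\mapsto e^{\nu_i\theta P}v$. This map is well defined because $e^{2\pi\nu_iP}=-1$, and it matches the two connections. We obtain a bundle with a smooth connection over $X$.

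*The symmetries extend.* In the trivialization of the $i$-th core, $\tilde r$ acts on the fibres over the shell by $e^{\pi(w-2\nu_i)P/k}$. This is $+1$ for $i=1$ and $-1$ for $i=2$. So $\tilde r$ extends over both cores and preserves the connection.

In the same trivialization $\tilde\sigma$ acts by $e^{-\pi\nu_iP}\tilde\tau=\pm P\tilde\tau$. On $N$ over the shell, $\tilde\tau$ and $\hat\tau$ both cover $\tau$ and preserve $b$, so they differ by a constant factor. Since $\tilde\tau^2=1$ and $\hat\tau^2=-1$, this factor is $\pm i$. Thus $\tilde\tau=\pm P\hat\tau$ on $N\oplus N^{-1}$, and $\tilde\sigma$ acts by $\pm\hat\tau$. So $\tilde\sigma$ also extends and preserves the connection.

The relations between $\tilde r$ and $\tilde\sigma$ persist on the cores. Dividing by $\tilde\sigma$, we get a $(k,w)$-bundle $E$ over $M$ with an invariant connection $A_0$. By lemma 3.3.2, $l(E)=\pm1$, independently of $m$.

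*The Chern number.* In the outer region the curvature $F$ is pulled back from $Y$, so $\langle F\wedge F\rangle=0$. In the cores $F=F_a+\nu_i\,d_a\Phi\wedge d\theta$, so
$$\langle F\wedge F\rangle=2\nu_i\,d\langle F_a,\Phi\rangle\wedge d\theta .$$
By (3.3.4), the integral of $\langle F_a,\Phi\rangle$ over $|y|=2\delta$ is $-2\pi$. Hence the $i$-th core contributes $2\nu_i$ to the Chern number over $X$. On $M$ we get $c_2(E)=\nu_1+\nu_2=w-m=c$.

*The energy.* The contribution of the outer region is independent of $m$. By (3.3.3) and (3.3.5), the contribution of the $i$-th core is at most
$$\frac1{2\pi}(4\pi\mu+C)+C\int_0^{3\delta}\frac{\mu^4s^3}{(1+\mu s)^4}\,ds\le2|\nu_i|+C\log m .$$
Since $|\nu_1|+|\nu_2|=m$ and $X\to M$ has degree two, $\mathcal{YM}(A_0)\le m+C\log m$. ∎

### 3.4 Proof of the main theorem

**Theorem 3.4.1.** *Let $g\ge0$ and give $M_{2g}$ any smooth metric invariant under the circle $U(1)\subset SU(2)$. Let $\eta$ be any $SU(2)$-bundle over $M_{2g}$ and put $c=c_2(\eta)$. There are constants $C$ and $m_0$ such that, for every integer $m\ge m_0$ with $m+c$ odd, $\eta$ carries a smooth Yang-Mills connection $A_m$ with the following properties.*

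*(i) $C^{-1}m\le\mathcal{YM}(A_m)\le m+C\log m$.*

*(ii) $A_m$ is neither self dual nor anti self dual, and its holonomy group is $SU(2)$.*

*(iii) If the metric is $SU(2)$-invariant, then $\mathcal{YM}(A_m)\ge\frac{2m}{\pi}\cos\frac{\pi c}{2m}$, and the $A_m$ are pairwise inequivalent under gauge transformations and the circle action.*

*Proof.* As $m\to\infty$ we have $\Lambda/m\to4/\pi>1$. So for large $m$ the connection of proposition 3.3.1 satisfies the hypothesis of proposition 3.2.1. We obtain an invariant Yang-Mills connection $A_m$, of energy at most $m+C\log m$, on a $(k,w)$-bundle with $c_2=c$ and $l=\pm1$. The underlying bundle is isomorphic to $\eta$. Orient $S$ so that $l=1$ for all $m$.

*(i)* By proposition 2.2.1, the energy of $A_m$ measured in any polar metric is at least $\frac{2m}\pi\cos\frac{\pi c}{2m}$. This is the inequality in (iii). The given metric is uniformly equivalent to a fixed polar metric, and (i) follows.

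*(ii)* For large $m$ we have $\mathcal{YM}(A_m)>|c|$, so $A_m$ is neither self dual nor anti self dual.

The restriction of $A_m$ to $S$ respects the splitting $L\oplus L^{-1}$, and it is not flat because $\deg L=1$. Hence $L$ and $L^{-1}$ are the only parallel line subbundles of $\eta|_S$.

Suppose that the holonomy group is not $SU(2)$. Since $A_m$ is not flat, its holonomy algebra is one dimensional. The holonomy algebras form a parallel real line bundle $\lambda\subset\operatorname{ad}\eta$, and the curvature is a nonzero harmonic 2-form with values in $\lambda$.

Pull everything back to $X$. There the flat bundle $\lambda$ comes from $\Sigma$. If it were nontrivial, we would have $H^0(\Sigma;\lambda)=H^2(\Sigma;\lambda)=0$, hence $H^2(X;\lambda)=0$ by the Künneth formula. This is impossible, so $\lambda$ is trivial on $X$.

The pull back of $\eta$ therefore has a parallel splitting $Q\oplus Q^{-1}$, and the curvature of $Q$ is harmonic. Let $d_1$ and $d_2$ be the degrees of $Q$ on $\Sigma$ and on $S^2$. Over $\{z=1\}$ the bundle $Q$ must be $L$ or $L^{-1}$, so $|d_1|=1$. Since $2c=-c_1(Q)^2[X]$, we get $|d_2|=|c|$. Thus $c_1(Q)$ is one of at most four classes, which do not depend on $m$. A harmonic form is determined by its class, so $\mathcal{YM}(A_m)$ is bounded independently of $m$. For large $m$ this contradicts (i).

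*(iii)* Suppose that $m<m'$ and that $A_m$ is gauge equivalent to a rotation of $A_{m'}$. Then $A_m$ is preserved by lifts $\tilde r$ and $\tilde r'$ of $R_{\pi/m}$ and $R_{\pi/m'}$. On the unique parallel subbundle $L\subset\eta|_S$ of degree $1$, they act by $e^{i\pi(m+c)/2m}$ and $e^{i\pi(m'+c)/2m'}$.

Let $k_*=\operatorname{lcm}(2m,2m')$. The group generated by $\tilde r$ and $\tilde r'$ contains a lift $\tilde r_*$ of $R_{2\pi/k_*}$. After a possible change of sign, $\tilde r_*$ acts on $L$ by $e^{i\pi w_*/k_*}$ with $|w_*|\le k_*/2$.

By (ii), a lift of a given rotation which preserves $A_m$ is unique up to sign. Hence $\tilde r_*^{\,k_*/2m}=\pm\tilde r$, which gives $w_*\equiv m+c\pmod{2m}$. The same holds with $m'$ in place of $m$. So $w_*-c$ is an odd multiple both of $m$ and of $m'>m$, and therefore $|w_*-c|\ge3m$. The metric is polar, so proposition 2.2.1 gives
$$\mathcal{YM}(A_m)\ge\frac{k_*}\pi\sin\frac{\pi|w_*|}{k_*}\ge\frac2\pi|w_*|\ge\frac2\pi(3m-|c|).$$
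For large $m$ this contradicts the upper bound in (i). ∎

*Remark 3.4.2.* We used only that $\sigma_1$ is an orientation reversing involution with a fixed point. So the theorem holds for every such involution of a closed connected oriented surface, of even or odd genus. Pulling back gives solutions with holonomy $SU(2)$ and unbounded energy on every bundle of even Chern number over $\Sigma\times S^2$, for every metric invariant under $\sigma$ and the circle. The argument does not treat metrics without symmetry, and it does not determine the Morse index of $A_m$.

## 4 The $SU(2)$-invariant critical points

We use two facts from [Gr, corollary 3.2.10 and section 3.3]: $c_2(\Delta^\pm)=\pm(2g-1)$, and the isotropy circles act on the fibres of $\Delta^\pm$ with weights $\pm1$. By conformal invariance we may assume that the metric on $X$ is $ds^2_\Sigma+ds^2_{S^2}$, where $\Sigma$ has area $V$.

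The dimensional reduction of Witten [Wi] and García-Prada [GP] then takes the following form. The pull back of either spinor bundle to $X$ is $(Q\boxtimes H)\oplus(Q\boxtimes H)^{-1}$, where $H$ is the Hopf bundle and $Q\to\Sigma$ is a line bundle with $|\deg Q|=|2g-1|$. An $SU(2)$-invariant connection over $X$ corresponds to a unitary connection on $Q$ together with a section $\phi$ of $Q^2$. It respects the splitting exactly when $\phi=0$. If $-iB\,\mathrm{vol}_\Sigma$ is the curvature of $Q^2$, then
$$\int_X|F|^2=\pi\int_\Sigma\Big(B^2+2|\nabla\phi|^2+(1-|\phi|^2)^2\Big),\qquad\Big|\int_\Sigma B\Big|=4\pi|2g-1| .$$
The Yang-Mills equations become the Ginzburg-Landau equations
$$\nabla^*\nabla\phi=(1-|\phi|^2)\phi,\qquad d^*(B\,\mathrm{vol}_\Sigma)=2\langle\nabla\phi,i\phi\rangle ,$$
where $\langle\ ,\ \rangle$ is the real inner product.

**Theorem 4.1.** *Let $g\ge0$ and fix an $SU(2)$-invariant metric on $M_{2g}$.*

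*(i) Each of $\Delta^\pm$ carries an $SU(2)$-invariant non minimal Yang-Mills connection if and only if $V\ne4\pi|2g-1|$.*

*(ii) The energies of the $SU(2)$-invariant Yang-Mills connections on $\Delta^\pm$ are bounded.*

*Proof.* The solutions over $X$ with $\phi=0$ are those with $B$ constant, and they form a nonempty affine space. The deck transformation commutes with $SU(2)$, so it permutes the two summands, which are the eigenbundles of the isotropy circles. It therefore acts on this affine space as an affine involution, and has a fixed point. Thus some solution with $\phi=0$ descends to $M$.

Every solution with $\phi=0$ has curvature $-\frac12(B\,\mathrm{vol}_\Sigma\pm\mathrm{vol}_{S^2})P$, with $|B|=4\pi|2g-1|/V$. It is non minimal exactly when $|B|\ne1$, that is, when $V\ne4\pi|2g-1|$.

Now consider a solution with $\phi\not\equiv0$. We use the estimate of Jaffe and Taubes [JT]; the resulting condition on the area is known from Nagy [Na]. In an oriented orthonormal frame the equations give
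$$d^*dB=-2B|\phi|^2+4\langle\nabla_2\phi,i\nabla_1\phi\rangle,\qquad d^*d(1-|\phi|^2)=2|\nabla\phi|^2-2|\phi|^2(1-|\phi|^2).$$
So the functions $f_\pm=1-|\phi|^2\pm B$ satisfy
$$(d^*d+2|\phi|^2)f_\pm=2|\nabla_2\phi\pm i\nabla_1\phi|^2\ge0 .$$
Testing against the negative part of $f_\pm$ and using $\phi\not\equiv0$, we get $f_\pm\ge0$. Hence $|B|\le1-|\phi|^2$, and
$$4\pi|2g-1|\le\int_\Sigma(1-|\phi|^2)<V .$$
Thus if $V=4\pi|2g-1|$, every invariant solution has $\phi=0$ and is self dual or anti self dual. This proves (i).

All solutions with $\phi=0$ have the same energy. For the others we have $|\phi|\le1$, $|B|\le1$ and $\int|\nabla\phi|^2=\int(1-|\phi|^2)|\phi|^2\le V$. This proves (ii). ∎

*Remark 4.2.* By the Gauss-Bonnet theorem, $V=4\pi|2g-1|$ whenever $ds^2_\Sigma$ has constant curvature $\pm1$. For these metrics the spinor bundles carry no $SU(2)$-invariant non minimal solution, while theorem 3.4.1 provides infinitely many non minimal solutions with less symmetry.
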